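\documentclass{article}
\usepackage{amsmath,amssymb,amscd,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theorem*}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{keywords}{Keywords}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Sph}{\mathbb S}
\newcommand{\F}{\mathbf F}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\rk}{\mathrm{rk}\,}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\Krel}{K^0_{\mathrm{rel}}}
\newcommand{\Kflat}{K^0_{\mathrm{flat}}}
\newcommand{\Nch}{\mathcal N_{\mathrm{ch}}}
\newcommand{\fl}{\mathfrak l}
\newcommand{\wt}{\widetilde}
\begin{document}
\title{Direct image for relative $K$-theory\\ without smooth structure}
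\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Berthomieu constructed a direct image on the relative $K$-theory of flat bundles for proper submersions with closed oriented fibres. Here a direct image, natural under base change, is constructed for all fibrations with finitely dominated fibres over finite complexes.

The main step is an index formula valid over any base: for such a fibration, the fibral cohomology of a flat complex vector bundle and its Becker--Gottlieb transfer are equal in integral complex $K$-theory.

Berthomieu's factorization for odd dimensional fibres is extended to $K$-oriented Poincar\'e fibrations. It is shown to fail for an oriented fibration with fibre $S^5$.
\begin{keywords}
relative $K$-theory, flat vector bundles, direct image, Becker--Gottlieb transfer, topological cyclic homology.
\end{keywords}
\noindent\textbf{AMS-classification:} Primary: 55R12, 19D10, secondary: 19D55, 19L50, 55R50, 57R20.
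\end{abstract}

\section{Introduction:}

Let $\pi\colon M\to B$ be a fibration whose fibres $Z_b$ are finitely dominated; such a fibration is called \emph{perfect}. A flat complex vector bundle $E$ on $M$ can be pushed down to $B$ in two ways. One can form the virtual flat bundle $\pi_!E=\sum(-1)^iH^i(Z;E)$. One can also forget the flat structure and apply the Becker--Gottlieb transfer $\tau^*$ \cite{BG}. If $\pi$ is a smooth submersion with closed fibres, the families index theorem \cite{ASi} identifies $\tau^*$ with the index map $\pi_*^{\rm Eu}$ of the fibral Euler operator, and Hodge theory gives
\begin{equation}\label{index}
[\pi_!E]=\tau^*[E]\qquad\text{in }K^0_{\rm top}(B).
\end{equation}

Berthomieu \cite{B1} lifted this equality to the group $\Krel$, generated by pairs of flat bundles with an isomorphism of the underlying vector bundles. For submersions with closed oriented fibres he constructed $\pi_*\colon\Krel(M)\to\Krel(B)$, compatible with $\tau^*$ and $\pi_!$ in the exact sequence
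\begin{equation}\label{seq}
K^1_{\rm top}\longrightarrow\Krel\overset\partial\longrightarrow\Kflat\longrightarrow K^0_{\rm top}.
\end{equation}
He showed that $\pi_*$ factors through $\partial$ when the fibres have odd dimension. He later proved a Riemann--Roch formula for the Nadel class $\Nch$ \cite{B2}, and functoriality for double submersions \cite{B3}.

Formula \eqref{index} has a secondary analogue due to Bismut and Lott \cite{BL}, and Dwyer, Weiss and Williams \cite{DWW} proved it in algebraic $K$-theory. These results also assume that $\pi$ is a smooth bundle, and they are false for perfect fibrations (see remark \ref{sharp}). For perfect fibrations the transfer is not even functorial \cite{LMN,NaS}.

The first goal of this paper is to prove that \eqref{index} nevertheless holds \emph{for every perfect fibration, over any base, and for every flat bundle} (theorem \ref{indexthm}). No prime is inverted and no completion is taken.

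The second goal is to construct \emph{a direct image $\pi_*$ on $\Krel$ for all perfect fibrations over finite complexes}, compatible with \eqref{seq} and with base change (main theorem, \S\ref{final}). In particular it is a fibre homotopy invariant. The factorization through $\partial$ holds for $K$-oriented Poincar\'e fibrations of odd dimension, but not for all oriented ones.

The construction of $\pi_*$ depends on universal choices. On smooth bundles it satisfies the Riemann--Roch formula for $\Nch$, so its values differ from those of Berthomieu's analytic map by torsion elements of $K^1_{\rm top}(B)$. We do not know whether this torsion can be removed while keeping naturality.

No elliptic operator is available, and the proof is arithmetic. The defect in \eqref{index} comes from a map out of Waldhausen's Whitehead spectrum. For finite holonomy this map is shown to vanish $p$-adically, by combining topological cyclic homology at $p$ with congruences at the other primes. This is a higher form of Swan's theorem on projective $\Z[G]$-modules \cite{Sw} and of Wall's theorem on the torsion of $K_1(\Z[G])$ \cite{Wall}. The invariance of traces under Frobenius is used much as in work on the Bass conjecture, see \cite{BH}. General holonomy is reduced modulo two primes, a device of Deligne and Sullivan \cite{DS}. What remains is a phantom class, which is killed by finiteness properties of arithmetic groups.

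Section \ref{prelim} describes the $K$-theories and lists the results which are quoted. The index formula is proved in section \ref{ind}, and the direct image is constructed in section \ref{dir}.

\section{$K$-theories and transfers:}\label{prelim}

Spaces have the homotopy type of CW complexes. Categories, group actions and fibre products are understood in the $\infty$-categorical sense. We write $\Sph[X]=\Sigma^\infty_+X$, and $K^*(X)=K^*_{\rm top}(X)$ for the cohomology theory of the periodic spectrum $KU$. The connective $K$-theory spectrum of a ring $R$ is $K(R)$. For $R\subset\C$ there is a map of commutative ring spectra $K(R)\to KU$.

\subsection{Flat and relative $K$-theories:}\label{flatrel}

A flat bundle is a local system of finite dimensional complex vector spaces. Let $X$ have finitely many components, and let $\F(X)$ be the $K$-theory spectrum of local systems of perfect complexes of $\C$-vector spaces on $X$. By the theorem of the heart \cite{Ba} and d\'evissage, $\F(X)$ is a sum of copies of $K(\C)$ indexed by the irreducible flat bundles. Therefore:
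\begin{equation}\label{divisible}
\pi_0\F(X)=\Kflat(X)\text{ is free, and }\pi_1\F(X)\text{ is divisible.}
\end{equation}
In particular $\pi_1\F(X)$ has no nonzero morphism to a finitely generated or profinite abelian group.

For finitely dominated $X$, let $\mathbf R(X)$ be the fibre of the forgetful map $\F(X)\to K(\C)^X\to KU^X$, and put $\Krel(X)=\pi_0\mathbf R(X)$. The sequence \eqref{seq} is then exact, and by \eqref{divisible} its first map is injective.

For a compact manifold this is the group of \cite{B1}. Indeed a generator $(E,F,f)$ of that group gives the point $F-E$ of $\F(X)$ together with a path from its image in $KU^X$ to zero. This respects the relations and the sequences \eqref{seq}, so the five lemma applies.

Homology is more convenient than cohomology in the proofs. Let $\pi_\sharp\colon\F(M)\to\F(B)$ be induced by fibral chains, so that $\pi_\sharp E=\sum(-1)^iH_i(Z;E)$. Then $\pi_!E=(\pi_\sharp E^\vee)^\vee$. Duality acts on the sequence \eqref{seq}. On $K^*_{\rm top}$ it is a stable operation, so it commutes with $\tau^*$, and it changes $\Nch$ by a sign in each degree. Hence \emph{it suffices to prove all the statements with $\pi_\sharp$ in place of $\pi_!$}, and to conjugate by duality.

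\subsection{The $A$-theory characteristic:}

Let $A(X)$ be the $K$-theory of compact parametrized spectra over $X$. For a discrete group $G$ one has $A(BG)=K(\Sph[G])$. There are natural maps
\[
\Sph[X]\overset\iota\longrightarrow A(X)\overset\Theta\longrightarrow\Sph[LX]\overset{\rm ev}\longrightarrow\Sph[X],
\]
where $\Theta$ is the Dennis trace and $LX$ is the free loop space. Their composite is the identity. Put $w={\rm ev}\circ\Theta$ and let $\Wh(X)$ be the fibre of $w$. Thus $A(X)=\Sph[X]\oplus\Wh(X)$, naturally in $X$.

A local system $E$ of perfect complexes of $R$-modules on $X$ has a class $[E]\colon\Sph[X]\to K(R)$. The functor $P\mapsto{\rm colim}_X(P\otimes E)$ extends it to $a_E\colon A(X)\to K(R)$, so that $a_E\iota=[E]$. Let
\[
\delta_E\colon\Wh(X)\longrightarrow K(R)
\]
be the restriction of $a_E$. These maps are natural in $X$ and $R$. They come from a biexact functor, so they are additive in $E$ and define a pairing $\Wh(X)\otimes\F(X)\to K(\C)$.

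The constant sphere spectrum over a finitely dominated space $Z$ is compact, and defines a point $\chi(Z)$ of $A(Z)$. Let $\bar\chi(Z)$ be its component in $\Wh(Z)$. For a perfect fibration these points form sections over $B$ of the families $A(Z_b)$ and $\Wh(Z_b)$. They therefore give maps $\chi\colon\Sph[B]\to A(M)$ and $\bar\chi\colon\Sph[B]\to\Wh(M)$.

By a theorem of Lind and Malkiewich (\cite[Corollary 1.3]{LM}, see also \cite[Theorem E]{CCRY}), $w\chi$ is the Becker--Gottlieb transfer $\tau$. We use it as our model of $\tau$. Since $a_E\chi=[\pi_\sharp E]$,
\begin{equation}\label{defect}
\delta_E\bar\chi=[\pi_\sharp E]-[E]\circ\tau\ \colon\ \Sph[B]\longrightarrow K(R).
\end{equation}
In the same way, pairing with the section $\bar\chi(Z_b)$ gives a map of spectra
\[
d_\pi\colon\F(M)\longrightarrow K(\C)^B\longrightarrow KU^B,
\]
which is the difference of $E\mapsto[\pi_\sharp E]$ and $E\mapsto\tau^*[E]$. All of this commutes with base change.

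\subsection{Results used without proof:}

For a prime $p$, let $h^*$ be the cohomology theory of the $p$-completion $KU_p$. Let $\TC$ denote $p$-completed topological cyclic homology. An \emph{arithmetic ring} is a subring $\mathcal O_F[1/N]$ of $\C$, where $F$ is a number field. In this list $G$ is a finite group. Then $LBG$ is the disjoint union of the spaces $BZ_G(g)$ over the conjugacy classes, and $\Theta$ has components $\Theta_g\colon A(BG)\to\Sph[BZ_G(g)]$.

\begin{description}
\item[(A)] For a compact Lie group $H$, the groups $K^1(BH)$ and $h^1(BH)$ vanish, and $K^0(BH)$ is the completed representation ring. For a finite $p$-group $P$, $h^0(BP)$ is spanned over $\Z_p$ by representations \cite{AS}.

\item[(B)] $\Theta$ factors through $\TC(\Sph[G])$, and after $p$-completion there is a cartesian square
\[\begin{CD}
\TC(\Sph[G])@>>>\Sigma\,\Sph[LBG]_{hS^1}\\
@VVV@VVV\\
\Sph[LBG]@>{1-\Delta}>>\Sph[LBG]
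\end{CD}\]
where $\Delta$ runs through a loop $p$ times (\cite{BHM}, \cite[Theorem IV.3.6]{NS}).

\item[(C)] For $H\subset G$, the trace $\Theta$ carries the restriction $A(BG)\to A(BH)$ to the transfer of the covering $LBH\to LBG$ \cite{Sc,LM}.

\item[(D)] Let $\mathcal O$ be the ring of integers of a finite extension of $\Q_\ell$, with residue field $k$. If $\ell\ne p$, then $K(\mathcal O)\to K(k)$ is a $p$-adic equivalence \cite{Ga}. If $\ell=p$, then $K(\mathcal O)_p$ is the connective cover of $\TC(\mathcal O)$ \cite{HM}, so these two spectra have the same $h^*$.

\item[(E)] After tensoring with $\Z_p$, the representation ring of $G$ is spanned by representations induced from $p$-elementary subgroups $C\times P$. Here $P$ is a $p$-group and $C$ is cyclic of order prime to $p$. With $\mathcal O$ and $k$ as in (D), reductions of $\mathcal O[G]$-lattices generate the Grothendieck group of $k[G]$-modules \cite[Theorems 18 and 33]{Se}.

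\item[(F)] For arithmetic rings $R\subset R'$, the map $K(R)\to K(R')$ is injective on rational homotopy. So is $(a_V)_V\colon A(BG)\to\prod_VK(R')$, if $V$ runs over the irreducible complex representations and these are realized over $R'$. (The map $A(BG)\to K(\Z[G])$ is a rational equivalence \cite{Wa}, and $K_i(\Z[G])\to K_i(\Q[G])$ has finite kernel \cite{Ku}. Extensions of number fields are handled by the transfer.)

\item[(G)] For an arithmetic ring $R$, the group $GL_m(R)$ has a torsion free subgroup of finite index whose classifying space is a finite complex \cite{BS}.

\item[(H)] A finitely generated subring of $\C$ has a finitely generated group of units. After inverting a suitable nonzero element, its Picard group vanishes \cite[Chapter 2, \S7]{La}.
\end{description}

\section{The index formula:}\label{ind}

\subsection{Finite holonomy, at one prime:}

Fix $p$. For a maximal ideal $\fl$ of an arithmetic ring $R$, let $\mathcal O_\fl$ be the completion and $k_\fl$ the residue field. Choose an embedding $\mathcal O_\fl\subset\C$ which extends that of $R$. By (D), the map $K(\mathcal O_\fl)\to KU_p$ factors through $\TC(\mathcal O_\fl)$ if $p\in\fl$. If $p\notin\fl$, it factors through a map
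\[
c_\fl\colon K(k_\fl)\longrightarrow KU_p.
\]
In this paragraph, for a complex representation $V$ of a finite group $G$, we regard $a_V$ as an element of $h^0(A(BG))$.

\begin{lemma}\label{TC}
The map $h^0(LBG)\to h^0(\TC(\Sph[G]))$ is onto, and its kernel is the image of $1-\Delta^*$.
\end{lemma}
\begin{proof}
The components of $LBG$ are classifying spaces of finite groups. Those of $(LBG)_{hS^1}$ are classifying spaces of the compact Lie groups $(Z_G(g)\times\mathbb R)/\langle(g,-1)\rangle$. So $h^1(LBG)$ and $h^0(\Sigma\,\Sph[LBG]_{hS^1})$ vanish by (A). The Mayer--Vietoris sequence of (B) gives the result.
\end{proof}

\begin{lemma}\label{elementary}
Let $H=C\times P$ be $p$-elementary. Then $\Theta_g^*$ vanishes on $h^0(BZ_H(g))$ for $g\ne1$, and $a_V=\Theta_1^*[V]$ for every representation $V$ of $H$.
\end{lemma}
\begin{proof}
Write elements of $h^0(LBH)$ as families $\alpha=(\alpha_g)$. Let $J$ be the subgroup defined by $\alpha_c=0$ for all $c\in C$. It is stable under $\Delta^*$. Moreover $\Delta^*$ is nilpotent on it, because $g^{p^r}\in C$ for large $r$. So $J$ lies in the image of $1-\Delta^*$, on which $\Theta^*$ vanishes. This proves $\Theta^*_g=0$ for $g\notin C$.

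The quotient by $J$ consists of the functions from $C$ to $h^0(BH)=h^0(BP)$, and $\Delta^*$ acts on it through the permutation $c\mapsto c^p$. By lemma \ref{TC}, the image of $\alpha$ in $h^0(\TC(\Sph[H]))$ is determined by the sums $\sum_ce_c\alpha_c$, where $e=\sum e_cc\in\Z_p[C]$ is fixed by this permutation. Now $\Z_p[C]$ is a product of unramified extensions of $\Z_p$, on which the permutation acts as Frobenius. It is therefore enough to let $e$ run over the idempotents.

An idempotent $e$ defines a summand $e\Sph_p[C]$ of $\Sph_p[C]$, whose trace is $e$. Multiplying $\iota\colon\Sph[BP]\to K(\Sph[P])$ by the class of this summand gives
\[
j_e\colon\Sph[BP]\longrightarrow K(\Sph_p[H])\longrightarrow\TC(\Sph_p[H])=\TC(\Sph[H]).
\]
The Dennis trace is multiplicative, and $\Theta\iota$ is the inclusion of constant loops. Hence $j_e^*\alpha=\sum_ce_c\alpha_c$.

We may assume $V=\xi\otimes U$, where $\xi$ is a character of $C$ and $U$ a representation of $P$. Realize $U$ and all the characters of $C$ over the ring of integers $R$ of a number field. Take $\mathcal O=\mathcal O_\fl$ with $p\in\fl$. Tensoring with $V$ is an exact functor from perfect $\Sph_p[H]$-modules to perfect $\mathcal O$-modules. By naturality of the cyclotomic trace and (D), $a_V$ comes from a class $a'_V\in h^0(\TC(\Sph[H]))$. This functor sends $e\Sph_p[H]$ to $eV$, which is $U$ if $\xi(e)=1$ and zero if $\xi(e)=0$. So $j_e^*a'_V=\xi(e)[U]$.

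Extend scalars from $\Z_p$ to $\mathcal O$. The function $c\mapsto\xi(c)[U]$ has the same images as $a'_V$ under all the $j_e^*$, so it represents $a'_V$. We obtain
\begin{equation}\label{fourier}
a_{\xi\otimes U}=\sum_{c\in C}\xi(c)\,\Theta_c^*[U]\qquad\text{in }h^0(A(BH))\otimes_{\Z_p}\mathcal O.
\end{equation}

The left side does not depend on $\xi$. Indeed, suppose that the order of $\xi'/\xi$ is a power of a prime $\ell\ne p$. Then $\xi\otimes U$ and $\xi'\otimes U$ have the same reduction modulo a maximal ideal $\fl'$ containing $\ell$, and $K(R)\to KU_p$ factors through $c_{\fl'}$. Any two characters of $C$ are joined by a chain of such steps.

Since $|C|$ is invertible in $\mathcal O$, Fourier inversion in \eqref{fourier} gives $\Theta_c^*[U]=0$ for $c\neq1$, and $a_V=\Theta_1^*[U]$. The classes $[U]$ span $h^0(BH)$ by (A), and $[V]=[U]$ in this group.
\end{proof}

\begin{proposition}\label{finite}
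Let $G$ be a finite group. For every complex representation $V$, the map $\delta_V\colon\Wh(BG)\to KU_p$ is null. If $p\notin\fl$, the same holds for $c_\fl\delta_V$, for every representation $V$ over $k_\fl$.
\end{proposition}
\begin{proof}
Let $g\neq1$. Let $H$ be the product of the group generated by the prime-to-$p$ part of $g$ with a Sylow $p$-subgroup of $Z_G(g)$. It is $p$-elementary and $g$ lies in its centre. Its index in $Z_G(g)$ is prime to $p$, so the transfer $h^0(BH)\to h^0(BZ_G(g))$ is onto. By (C) and lemma \ref{elementary}, $\Theta_g^*$ vanishes on its image. Hence $\Theta_g^*=0$ on $h^0$, and
\[
w^*[V]=\sum_{(g)}\Theta_g^*\big[V|_{Z_G(g)}\big]=\Theta_1^*[V].
\]
Suppose that $V$ is induced from a representation $U$ of a $p$-elementary subgroup. Then $a_V$ is the composite of restriction and $a_U$, and $[V]$ is the transfer of $[U]$. So $a_V=\Theta_1^*[V]$ by (C) and lemma \ref{elementary}. By (E) this holds for all $V$. Thus $a_V=w^*[V]$, which vanishes on the fibre of $w$.

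For the last assertion, (E) allows us to assume that $V$ is the reduction of an $\mathcal O_\fl[G]$-lattice $V'$. Then $c_\fl\delta_V=\delta_{V'\otimes\C}$.
\end{proof}

\subsection{From $p$-adic to integral coefficients:}

\subsubsection{Twisted bundles:}

An irreducible flat bundle on a fibre has scalar automorphisms, so in general it extends over $M$ only as a twisted bundle. We therefore need the following formalism.

Let $D$ be an abelian group with a morphism to $R^\times$, where $R\subset\C$. Tensoring with free modules of rank one gives an action of the group $BD$ on $K(R)$, and a compatible $KU$-linear action on $KU$. A \emph{$D$-gerbe} is a principal $BD$-bundle $\wt B\to B$. Its pullback to $M$ is written $\wt M$. A local system on $\wt B$ or $\wt M$ has \emph{weight} $\pm1$ if each $x\in D=\pi_1BD$ acts on it by the scalar $x^{\pm1}$.

Let $K^*_\tw(B)$ be the group of homotopy classes of $BD$-equivariant maps $\Sph[\wt B]\to\Sigma^*KU$, and similarly with coefficients. Multiplication by a flat bundle of weight $-1$ on $\wt B$ maps $K^*_\tw(B)$ to $K^*(B)$. The map $\bar\chi\colon\Sph[\wt B]\to\Wh(\wt M)$ is equivariant by naturality. If $E$ has weight one, its classifying map is equivariant, hence so is $\delta_E$.

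\begin{lemma}\label{inject}
Let $\mu\subset\C^\times$ be a finite subgroup and $Y$ a spectrum with an action of $B\mu$. An equivariant map $Y\to KU_p$ which is null is equivariantly null.
\end{lemma}
\begin{proof}
Consider the $p$-completed group algebra $\mathcal R=(KU\otimes\Sph[B\mu])_p$. By (A) it is even, and $\pi_0\mathcal R$ is the ring of $\Z_p$-valued functions on the set of characters of the $p$-part of $\mu$. So $\mathcal R$ is a finite product of copies of $KU_p$, and it acts on $KU_p$ through one projection.

Equivariant maps $Y\to KU_p$ are $\mathcal R$-linear maps $(KU\otimes Y)_p\to KU_p$. These are the $KU_p$-linear maps out of one direct summand of $(KU\otimes Y)_p$.
\end{proof}

If $\mu$ is finite, a $\mu$-gerbe $\wt X\to X$ is a rational homology equivalence, and we identify the rational cohomology of the two spaces. A subspace of $H^{\rm odd}(X;\Q)=\prod_iH^{2i+1}(X;\Q)$ will be called \emph{small} if it is contained in the span of finitely many classes $\ch(z)$ with $z\in K^{-1}(X)$. Finite sums of small subspaces are small, and so are their images under stable maps.

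\begin{lemma}\label{small}
Let $R$ be an arithmetic ring. Let $E$ be a local system of free $R$-modules of rank $m$ on a $\mu$-gerbe $\wt X$, on which $\mu$ acts by scalars. Then the image of $[E]^*\colon H^{\rm odd}(K(R);\Q)\to H^{\rm odd}(X;\Q)$ is small.
\end{lemma}
\begin{proof}
Let $\Gamma$ be the quotient of $GL_m(R)$ by the finite group of scalar roots of unity. It has the same rational cohomology as $GL_m(R)$, and the classifying map of $E$ descends to $X\to B\Gamma$. So it suffices to show that $H^{\rm odd}(B\Gamma;\Q)$ is small.

By (G), $B\Gamma$ has a finite covering which is a finite complex. The odd cohomology of this covering is small, and the transfer maps it onto that of $B\Gamma$.
\end{proof}

\subsubsection{The phantom class:}

Put $\widehat{KU}=\prod_pKU_p$ and $\Lambda=\widehat\Z/\Z$. The group $\Lambda$ is a rational vector space, and there is a fibre sequence of $KU$-modules
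\begin{equation}\label{arith}
\Sigma^{-1}KU\Lambda\longrightarrow KU\longrightarrow\widehat{KU}.
\end{equation}
One has $K^{-1}(X;\Lambda)={\rm Hom}(H_{\rm odd}(X;\Q),\Lambda)$.

\begin{proposition}\label{phantom}
Let $R_0\subset\C$ be a finitely generated ring and $D=R_0^\times$. Let $M\to B$ be a perfect fibration over a connected base, $\wt B$ a $D$-gerbe, and $E$ a weight one local system of free $R_0$-modules of rank $n$ on $\wt M$. Then $\delta_E\colon\Wh(\wt M)\to KU$ has an equivariant lift $\wt\delta$ to $\Sigma^{-1}KU\Lambda$ such that
\[
\wt\delta\bar\chi=\theta\cdot\sum_{j=1}^rz_j\otimes\lambda_j\qquad\text{in }K^{-1}_\tw(B;\Lambda).
\]
Here $z_j\in K^{-1}(B)$, the $\lambda_j\in\Lambda$ are linearly independent over $\Q$, and $\theta\in K^0_\tw(B;\Q)$ has image $1$ in $K^0(\wt B;\Q)$.
\end{proposition}
\begin{proof}
\underline{Deformation to an arithmetic ring and a finite twist:}
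The complex variety ${\rm Hom}(R_0,\C)$ is defined over $\Q$. So a path in it joins the inclusion to a morphism with values in an arithmetic ring $R_1$. By (H) there is a morphism $u\colon R_1^\times\to\C$ such that $xe^{-u(x)}$ is a root of unity of $R_1$ for all $x$. Follow the first path, and then multiply $g\in GL_n(R_1)$ by $e^{-tu(\det g)/n}$ for $t\in[0,1]$.

This gives a path of morphisms $GL_n(R_0)\to GL_n(\C)$ which send scalars to scalars. It starts at the inclusion. Its end point takes values in $GL_n(R)$ for some arithmetic ring $R$, and sends $D$ to a finite group $\mu$.

Regard the path as a morphism to $GL_n(C[0,1])$. It defines an equivariant map $\Wh(\wt M)\to K(C[0,1])\to KU^{[0,1]}$. The two evaluations are equivariant $KU$-linear equivalences preserving the unit. We may therefore replace $E$ by its deformation, and $\wt B$ by the induced $\mu$-gerbe. From now on $E$ is defined over $R$ and $D=\mu\subset R^\times$.

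Since $B\mu$ is rationally acyclic, $K^*_\tw(B)$, $K^*(\wt B)$ and $K^*(B)$ agree when the coefficients are a rational vector space. Let $\theta$ correspond to $1$.

\smallskip\noindent\underline{Construction of the lift:}
Choose maximal ideals $\fl_1,\fl_2$ of $R$ with different residue characteristics. Put $k=k_{\fl_1}\times k_{\fl_2}$ and $G=GL_n(k)$. Form the fibre product
\[
Y=K(R)\times_{K(k)}\Wh(BG),
\]
where the map on the right is $\delta$ for the tautological representation. The group $B\mu$ acts on all the terms. By naturality, $\delta_E$ factors equivariantly through a map $y\colon\Wh(\wt M)\to Y$.

Given $p$, choose $i$ with $p\notin\fl_i$. The map $Y\to K(R)\to KU_p$ factors through $c_{\fl_i}$, so it is null by proposition \ref{finite}. It is equivariantly null by lemma \ref{inject}. By \eqref{arith}, $Y\to KU$ lifts equivariantly to $\Sigma^{-1}KU\Lambda$. Let $\wt\delta$ be the composite of $y$ with such a lift.

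\smallskip\noindent\underline{Integrality:}
Let $I$ be the image of $(y\bar\chi)^*\colon H^{\rm odd}(Y;\Q)\to H^{\rm odd}(B;\Q)$. We claim that $I$ is small.

Let $E'$ run over the finite list consisting of $E$ and of the pullbacks to $\wt M$ of the irreducible representations of $G$. The group $\mu$ acts on each of them by scalars. Choose an arithmetic ring $R'\supset R$ over which they are all defined, and such that they and the modules $H_i(Z;E')$ are free.

The groups $K_i(k)$ are finite for $i>0$. Hence, by (F), the natural map $Y\to\prod_{E'}K(R')$ is injective on rational homotopy in positive degrees. It is thus surjective on rational cohomology in these degrees. By \eqref{defect}, the components of its composite with $y\bar\chi$ are
\[
\sum_i(-1)^i[H_i(Z;E')]-[E']\circ\tau.
\]
Apply lemma \ref{small} on $B$ to the first terms and on $M$ to $[E']$. This proves the claim.

In particular $I$ has finite dimension, so $\wt\delta\bar\chi$ lies in $\theta\cdot(I\otimes\Lambda)$. Write this tensor with the least possible number of terms. Its factors in $\Lambda$ are then independent. After rescaling, its factors in $I$ have the form $\ch(z_j)$.
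\end{proof}

\subsection{Arbitrary flat bundles:}\label{general}

\subsubsection{Universal choices:}

Let $\mathcal B$ be the space of pairs $(Z,[V])$, where $Z$ is finitely dominated and $[V]$ is an isomorphism class of irreducible flat bundles on $Z$. It is a covering of the union of the spaces $B{\rm Aut}(Z)$ which classify perfect fibrations.

\begin{lemma}\label{universal}
Let $B_0$ be a component of $\mathcal B$, with universal fibration $M_0\to B_0$. There are a finitely generated ring $R_0\subset\C$, an $R_0^\times$-gerbe $\wt B_0$, and a weight one local system $\mathcal V$ of free $R_0$-modules on $\wt M_0$, whose complexification lies in the class $[V]$ on each fibre.
\end{lemma}
\begin{proof}
Take a point $(Z,[V])$ of $B_0$, and let $\Pi$ be the fundamental group of the component of $Z$ which carries $V$. It is finitely generated. By Burnside's theorem, $V$ has a model $V_0=R_0^n$ such that $R_0[\Pi]\to M_n(R_0)$ is onto. By (H) we may assume ${\rm Pic}(R_0)=0$.

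Let $\wt B_0$ be the space of pairs equivalent to $(Z,V_0)$, and let $\mathcal V$ be the tautological local system. The group $BR_0^\times$ acts on $\wt B_0$ by tensor product. A point of the fibre over $(Z,[V])$ is a local system $V'$ of free $R_0$-modules with $V'\otimes\C\cong V$. It has the same annihilator as $V_0$, so it is an $M_n(R_0)$-module. By Morita theory $V'\cong V_0$, with automorphism group $R_0^\times$. So $\wt B_0\to B_0$ is a gerbe.
\end{proof}

For each $B_0$, fix such data, and apply proposition \ref{phantom} to $\mathcal V$ on the part of $M_0$ which carries it. Fix the resulting $\wt\delta$, $\theta$, $z_j$ and $\lambda_j$, and choose lifts $\hat\lambda_j\in\widehat\Z$. Put
\[
z=\sum z_j\otimes\hat\lambda_j\in K^{-1}(B_0)\otimes\widehat\Z.
\]
No further choice will be made.

\subsubsection{Decomposition along the fibres:}

Let $\pi\colon M\to B$ be perfect, with $B$ connected. The pairs $(b,[V])$, with $V$ irreducible on $Z_b$, form a covering of $B$ which maps to $\mathcal B$. Let $q\colon B'\to B$ be a component of this covering which is finite over $B$. Pull the universal data back to $B'$, keeping the same notation.

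Let $\mathcal W(B')$ be the category of flat bundles of weight $-1$ on $\wt B'$. For $W$ in this category, $\mathcal V\otimes_{R_0}W$ descends to $M\times_BB'$. Summing over the fibres of $q$ gives a flat bundle on $M$,
\[
\Phi(W)=q_*(\mathcal V\otimes_{R_0}W).
\]

\begin{lemma}\label{clifford}
The functors $\Phi$ induce an isomorphism $\bigoplus_{B'}K_0(\mathcal W(B'))\cong\Kflat(M)$. Moreover $\theta\cdot[W]=\rk W$ in $K^0(B';\Q)$ for every $W$ in $\mathcal W(B')$.
\end{lemma}
\begin{proof}
By Schur's lemma, $\Phi$ is an equivalence from $\bigoplus\mathcal W(B')$ to the category of flat bundles which are semisimple along the fibres. Its inverse is $E\mapsto{\rm Hom}_{Z_b}(\mathcal V,E)$. The fibral socle of a flat bundle is a flat subbundle, so this category contains all the irreducible flat bundles on $M$. This gives the first assertion.

Suppose $m=\rk W>0$, and let $\gamma\in H^2(B';D)$ be the class of the gerbe, where $D=R_0^\times$. The existence of the flat line bundle $\det W$ shows that $m\gamma$ vanishes in $H^2(B';\C^\times)={\rm Hom}(H_2(B'),\C^\times)$. Since $D\subset\C^\times$, it follows that $\gamma$ vanishes in $H^2(B';D\otimes\Q)$.

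The rational cohomology of $BD$ is generated in degree one, and $\gamma$ gives the transgression of the generators. By the Leray--Hirsch theorem, $H^*(B';\Q)\to H^*(\wt B';\Q)$ is injective. On $\wt B'$ one has $\theta=1$, and $\ch(W)=m$ because $W$ is flat.
\end{proof}

The pairing of $\Wh(Z_b)$ with $\F(Z_b)$ is additive and $K(\C)$-linear. So, as maps of spectra from $K(\mathcal W(B'))$ to $KU^B$,
\[
d_\pi\Phi(W)=q_*\big((\delta_{\mathcal V}\bar\chi)\cdot W\big).
\]
This map therefore has the lift
\begin{equation}\label{lift}
\beta\colon K(\mathcal W(B'))\longrightarrow(\Sigma^{-1}KU\Lambda)^B,\qquad\beta(W)=q_*\big((\wt\delta\bar\chi)\cdot W\big).
\end{equation}
By proposition \ref{phantom} and lemma \ref{clifford}, the class of $\beta(W)$ in $K^{-1}(B;\Lambda)$ is the reduction of
\begin{equation}\label{zeta}
\zeta(W)=\rk W\cdot q_*z\ \in K^{-1}(B)\otimes\widehat\Z.
\end{equation}

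\begin{theorem}\label{indexthm}
Let $\pi\colon M\to B$ be any fibration with finitely dominated fibres, and $E$ any flat complex vector bundle on $M$. Then $[\pi_!E]=\tau^*[E]$ in $K^0_{\rm top}(B)$.
\end{theorem}
\begin{proof}
We may assume that $B$ is connected. By \S\ref{flatrel} and lemma \ref{clifford}, it is enough to show that $d_\pi\Phi(W)=0$. This class is the image of $\zeta(W)$ under two consecutive maps
\[
\widehat{KU}^{-1}(B)\longrightarrow K^{-1}(B;\Lambda)\longrightarrow K^0(B)
\]
of the exact sequence of \eqref{arith}.
\end{proof}

Since $\pi_!$ is functorial, the transfer is functorial on the classes of flat bundles in $K^0_{\rm top}$, although it is not functorial in general \cite{LMN,NaS}.

\begin{remark}\label{sharp}
For smooth bundles \eqref{index} also holds in real and in algebraic $K$-theory \cite{DWW}. Neither refinement extends to perfect fibrations.

Extend the nonzero element of $\pi_3BSG$ over $B=S^3\cup_2e^4$, and take the corresponding fibration with fibre a pointed sphere of large even dimension. Its cohomology bundles are trivial. By \cite{BW}, the stable cohomotopy class $\tau^*1-2$ restricts to $\eta^3=12\nu$ on $S^3$. This element has real $e$-invariant $\frac12$, so $\tau^*1\ne2$ in $KO^0(B)$.

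Next let $Z=Z_0\vee S^3$, where $Z_0$ is a finite $2$-complex with fundamental group $\langle t\mid t^5\rangle$. Multiplication by the unit $t+t^{-1}-1$ on the sphere defines a self-equivalence of $Z$. Let $M\to S^1$ be its mapping torus, and $E$ a unitary line bundle with $t\mapsto e^{2\pi i/5}$. The holonomy of $\det\pi_!E$ is $(2\cos\frac{2\pi}5-1)^{\pm1}$, which does not have modulus one. So the formula of \cite{BL} fails, and with it the formula in $K(\C)$.
\end{remark}

\section{Direct image for relative $K$-theory:}\label{dir}

From now on $B$ has the homotopy type of a finite complex, so that $M$ is finitely dominated.

\subsection{A natural choice of links:}

Let $\mathbf L(\pi)$ be the fibre of $d_\pi$, and $\mathcal L(\pi)=\pi_0\mathbf L(\pi)$. An element of $\mathcal L(\pi)$ is a virtual flat bundle $E$ with a path between $[\pi_\sharp E]$ and $\tau^*[E]$ in $KU^B$. Such paths play the role of the links of \cite{B1}. By \eqref{divisible} and theorem \ref{indexthm} there is an exact sequence
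\begin{equation}\label{links}
0\longrightarrow K^{-1}(B)\longrightarrow\mathcal L(\pi)\longrightarrow\Kflat(M)\longrightarrow0.
\end{equation}

\begin{proposition}\label{section}
The sequences \eqref{links} have additive sections $s$ which commute with all base changes.
\end{proposition}
\begin{proof}
Work over one component of $B$ at a time. Define $\widehat{\mathcal L}(\pi)$ as above, with $\widehat{KU}$ in place of $KU$. By \eqref{divisible} it is an extension of $\Kflat(M)$ by $K^{-1}(B)\otimes\widehat\Z$. It contains $\mathcal L(\pi)$, because $K^{-1}(B)$ is finitely generated.

By \eqref{arith}, an element of $\widehat{\mathcal L}(\pi)$ is a virtual flat bundle $E$ with a lift of $d_\pi E$ to $(\Sigma^{-1}KU\Lambda)^B$. The class of the lift defines $\varrho\colon\widehat{\mathcal L}(\pi)\to K^{-1}(B;\Lambda)$, whose kernel is $\mathcal L(\pi)$. We fix signs so that $\varrho$ is the reduction map on $K^{-1}(B)\otimes\widehat\Z$.

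The lift \eqref{lift} is a map of spectra. So it defines a morphism $\hat s\colon K_0(\mathcal W(B'))\to\widehat{\mathcal L}(\pi)$ which covers $\Phi$. By \eqref{zeta}, $\varrho\hat s=\varrho\zeta$. Using lemma \ref{clifford}, put
\[
s(\Phi(W))=\hat s(W)-\zeta(W)\ \in\mathcal L(\pi).
\]
This is an additive section.

Under a base change, $B'$ pulls back to a finite union of components of the same kind, compatibly with the maps to $\mathcal B$. All the choices were made on $\mathcal B$. Hence $\Phi$, $\beta$ and $\zeta$ commute with base change, and so does $s$.
\end{proof}

Consider the spectrum $\mathbf R(M)\times_{\F(M)}\mathbf L(\pi)$. On it, $[\pi_\sharp E]$ comes with a homotopy to $\tau^*[E]$, and $[E]$ comes with a nullhomotopy. So $\pi_\sharp$ lifts to a map from this spectrum to $\mathbf R(B)$. The map $\pi_1\mathbf R(M)\to\pi_1\F(M)$ is onto by \eqref{divisible}. On $\pi_0$ we therefore obtain a morphism
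\[
\kappa\colon\Krel(M)\times_{\Kflat(M)}\mathcal L(\pi)\longrightarrow\Krel(B).
\]

\begin{definition}\label{def}
The direct image associated with $\pi_\sharp$ is $x\mapsto\kappa(x,s\partial x)$. The direct image $\pi_*$ associated with $\pi_!$ is its conjugate by duality.
\end{definition}

\subsection{Smooth bundles:}

Recall from \cite{B1} that $\Nch(E,F,f)\in H^{\rm odd}(M;\C)$ is the class of the Chern--Simons form of $\nabla_{\!E}$ and $f^*\nabla_{\!F}$. On $K^1_{\rm top}(M)$ it is the Chern character.

\begin{lemma}\label{smooth}
If $\pi$ is a smooth bundle of compact manifolds over a compact manifold, then $\Nch\pi_*=\tau^*\Nch$.
\end{lemma}
\begin{proof}
By \cite[Theorem 8.5]{DWW}, the section $\chi(Z_b)$ lifts through $\iota$. So the section $\bar\chi(Z_b)$ is null. A nullhomotopy trivializes $d_\pi$, already in $K(\C)^B$, and gives a section $s_0$ of \eqref{links}. It trivializes $\beta$ compatibly, so $\hat s=s_0\Phi$.

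It also shows that $\theta\cdot\sum z_j\otimes\lambda_j$ vanishes on $B'$. Multiplication by $\theta$ is invertible, since $\theta$ restricts to $1$ at each point. As the $\lambda_j$ are independent, the $z_j$ are torsion on $B'$. Hence $s-s_0$ takes torsion values, and we may compute $\Nch$ with $s_0$.

Let $K^{\rm rel}$ be the fibre of $K(\C)\to KU$. The links of $s_0$ come from $K(\C)^B$. So the natural map $\Krel(X)\to[\Sph[X],K^{\rm rel}]$ carries the direct image defined by $s_0$ to $\tau^*$. It remains to recall that $\Nch$ is induced by a cohomology class of the spectrum $K^{\rm rel}$, and thus commutes with $\tau^*$.

This class is Karoubi's relative Chern character \cite{Ka}. In detail, the fibre of $BGL(\C)^\delta\to BGL(\C)$ maps acyclically to $\Omega^\infty K^{\rm rel}$. Its Chern--Simons classes are primitive, hence stable, and they give $\Nch(E,F,f)$ when $E$ is trivial. In general, pull back $BGL(\C)^\delta\to BGL(\C)^{\delta+}$ along $\rk E-[E]$. This gives an acyclic map $M'\to M$. On each finite subcomplex of $M'$ there is a flat bundle $E'$ such that $E\oplus E'$ is topologically trivial. There, $(E,F,f)$ is a difference of two triples whose first terms are trivial.
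\end{proof}

\subsection{Odd dimensional fibres:}

Call $\pi$ an \emph{oriented Poincar\'e fibration} of dimension $n$ if its fibres are Poincar\'e complexes of dimension $n$, with fundamental classes invariant under monodromy.

\begin{lemma}\label{odd}
Let $\pi$ be an oriented Poincar\'e fibration of odd dimension $n$. Then $[\pi_\sharp E]=0$ in $K^0(B)$ for every flat bundle $E$. The map $\tau^*\colon KU^M\to KU^B$ is null if the vertical Spivak fibration is $KU$-orientable, and also if $\pi$ is a smooth bundle with closed fibres.
\end{lemma}
\begin{proof}
If $E$ is unitary, Poincar\'e duality identifies $H_i(Z;E)$ with the conjugate dual of $H_{n-i}(Z;E)$. The terms of $[\pi_\sharp E]$ then cancel in pairs. In general, deform $E$ to an arithmetic ring as in proposition \ref{phantom}, and reduce it modulo an ideal $\fl$ with $p\notin\fl$. By (D) and (E), the image of $[E]$ in $h^0(M)$ is a difference of classes of bundles with finite holonomy. By theorem \ref{indexthm}, $[\pi_\sharp E]$ vanishes in $h^0(B)$. This holds for every $p$, and $K^0(B)$ is finitely generated.

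The map $\tau^*$ is induced by the trace form of the family of dualizable commutative $KU$-algebras $\mathcal A_b=KU^{Z_b}$. A $KU$-orientation gives a map $\int\colon\mathcal A\to\Sigma^{-n}KU$ such that $\int xy$ is a perfect pairing. The trace form is then $x\mapsto\int ex$, where $e\in K^n(M)$ is obtained by applying the multiplication to the inverse of the pairing.

The pairing is invariant under the exchange of the factors. So its inverse is a $\Z/2$-equivariant map $KU\otimes S^{-n\sigma}\to\mathcal A\otimes_{KU}\mathcal A$, where $\sigma$ is the sign representation. The multiplication is invariant too. Hence $e$ factors through the $KU$-homology of $(S^{-n\sigma})_{h\Z/2}=\mathbb RP_{-n}^\infty$. Since $n$ is odd, the Thom isomorphism gives
\[
KU_{-n}(\mathbb RP_{-n}^\infty)\cong\wt{KU}_1(\mathbb RP^\infty)=\Z/2^\infty.
\]
This group is divisible and $K^n(M)$ is finitely generated, so $e=0$.

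In the smooth case, $\tau^*$ factors through multiplication by an Euler class. This class is pulled back from $K^0$ of the Thom spectrum of $-\gamma_n$ over $BSO(n)$. By the complex Thom isomorphism we may replace $-\gamma_n$ by $\gamma_n$. By (A) the group is then the kernel of $K^0(BSO(n))\to K^0(BSO(n-1))$, which is zero for odd $n$.
\end{proof}

\begin{proposition}\label{counter}
There is an oriented fibration with fibre $S^5$ over a finite complex such that $\tau^*\colon K^1(M)\to K^1(B)$ is not zero.
\end{proposition}
\begin{proof}
A fibrewise unreduced suspension has two sections $s_0$ and $s_\infty$, and we take $s_\infty$ as base point. The transfer is additive for homotopy pushouts \cite{KW}, so on such a suspension
\begin{equation}\label{susp}
\tau^*x=s_0^*x\qquad\text{if }s_\infty^*x=0.
\end{equation}
Let $N\to BSG(5)$ be the universal oriented fibration with fibre $S^4$, and $T$ its fibrewise suspension. Then $s_0$ defines a section $e$ of $KU\wedge T$. We first show that $e$ is nonzero with $KU_2$ coefficients.

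Suppose it is zero. By the fibrewise cofibre sequence $N_+\to S^0\to T$, there is a section $v$ of $KU_2\wedge N_+$ whose augmentation is $1$. Let $t$ be the section given by the transfer of $N$, and $\epsilon$ its augmentation. Then $t-\epsilon v$ lifts to a section $y$ of $KU_2\wedge\Sigma^{-1}T$.

Restrict to $\C P^\infty\times\C P^\infty$, over which $N$ becomes the fibrewise one-point compactification of $L_1\oplus L_2$. Put $u_i=L_i-1$ and $x_i=\log(1+u_i)$, and let $U\in K^0(N)$ be the Thom class. Here $\epsilon=2$ by theorem \ref{indexthm}, and $\langle t,U\rangle=u_1u_2$ by \eqref{susp}. So
\[
g=\langle y,U\rangle=u_1u_2-2\langle v,U\rangle
\]
is a nonzero element of $\Z_2[[u_1,u_2]]$.

Rationally, $y$ is the product of the fundamental class of the fibres with a cohomology class $f$ of $BSG(5)$. One has $H^*(BSG(5);\Q)=\Q[p_2]$, and $p_2$ restricts to $x_1^2x_2^2$. Therefore
\[
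g=f(x_1^2x_2^2)\,\frac{u_1u_2}{x_1x_2}
\]
for a nonzero power series $f$ over $\Q_2$. Let $c(x_1x_2)^{2j}$ be the first nonzero term of $f(x_1^2x_2^2)$. The coefficient of $u_2^{2j}$ in $g$ is
\[
g_j=c\,u_1\log(1+u_1)^{2j-1}\ \in\Z_2[[u_1]].
\]
If $j\ge1$, this series has infinitely many zeros in the open $2$-adic unit disc, contrary to Weierstrass preparation. If $j=0$, evaluating $g_0\log(1+u_1)=cu_1$ at $u_1=-2$ gives $c=0$. Both cases are impossible, so $e\neq0$.

With $KU_2$ coefficients, the groups of sections over finite subcomplexes are compact, so there is no $\lim^1$ term. Thus $e$ is nonzero over some finite subcomplex $B_1$, and then also with $KU$ coefficients.

Choose a pointed spherical fibration $B\to B_1$ such that the fibrewise smash product $T\wedge B$ is trivial, with fibre $S^m$ and $m$ odd. By duality, the homotopy classes of sections of $KU\wedge T$ over $B_1$ form the subgroup $K^m(B,B_1)$ of $K^m(B)$. Let $M=T\times_{B_1}B$, and let $x\in K^m(M)$ be pulled back from the generator of $\wt K^m(S^m)$. Then $s_\infty^*x=0$ and $s_0^*x=e$. So $\tau^*x\ne0$ by \eqref{susp}.
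\end{proof}

\subsection{The direct image:}\label{final}

\begin{theorem*}
Let $\pi\colon M\to B$ be a fibration with finitely dominated fibres over a finite complex. The morphism $\pi_*$ of definition \ref{def} makes the following diagram commute:
\[\begin{CD}
K^1_{\rm top}(M)@>>>\Krel(M)@>\partial>>\Kflat(M)@>>>K^0_{\rm top}(M)\\
@V\tau^*VV@V\pi_*VV@V\pi_!VV@VV\tau^*V\\
K^1_{\rm top}(B)@>>>\Krel(B)@>\partial>>\Kflat(B)@>>>K^0_{\rm top}(B)
\end{CD}\]
It has the following properties.
\begin{description}
\item[$(i)$] It commutes with pullback along every homotopy cartesian square of such fibrations. In particular it is a fibre homotopy invariant.
\item[$(ii)$] For smooth bundles of compact manifolds, possibly nonorientable or with boundary, $\Nch\pi_*=\tau^*\Nch$. If the fibres are closed and oriented, the values of $\pi_*$ and of the direct image of \cite{B1} differ by torsion elements of $K^1_{\rm top}(B)$.
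\item[$(iii)$] For an oriented Poincar\'e fibration of odd dimension, there is a morphism $\pi_\leftarrow\colon\Kflat(M)\to\Krel(B)$ with $\pi_!=\partial\circ\pi_\leftarrow$. If the vertical Spivak fibration is $KU$-orientable, or if $\pi$ is smooth with closed fibres, it can be chosen so that $\pi_*=\pi_\leftarrow\circ\partial$.
\item[$(iv)$] There is an oriented fibration with fibre $S^5$ for which no morphism making the diagram commute factors through $\partial$.
\end{description}
\end{theorem*}
\begin{proof}
As explained in \S\ref{flatrel}, we argue with $\pi_\sharp$. The right square is theorem \ref{indexthm}. The middle square commutes because $\kappa$ lifts $\pi_\sharp$. If $x$ comes from a loop in $KU^M$, then $s\partial x=0$, and $\kappa(x,0)$ is the image of this loop under $\tau^*$. This gives the left square.

Property $(i)$ follows from proposition \ref{section} and the naturality of $\kappa$.

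The formula in $(ii)$ is lemma \ref{smooth}. For closed oriented fibres, $\tau^*$ is $\int_Ze(TZ)\wedge\cdot$ in cohomology, and the analytic direct image satisfies the same formula by \cite{B2}. Both maps cover $\pi_!$. So their difference takes values in $K^1_{\rm top}(B)$, and it has zero Chern character.

For $(iii)$, lemma \ref{odd} shows that $\pi_\sharp$ takes values in the image of $\partial$. It lifts because $\Kflat(M)$ is free. Under either additional hypothesis, choose a nullhomotopy of $\tau^*\colon KU^M\to KU^B$. It lifts $\pi_\sharp$ to a map $\mathbf L(\pi)\to\mathbf R(B)$, and shows that $\kappa$ is the second projection followed by this map. The composite of this map with $s$ is the required $\pi_\leftarrow$.

Finally, a morphism which factors through $\partial$ vanishes on $K^1_{\rm top}(M)$. Since $K^1_{\rm top}(B)$ injects into $\Krel(B)$, proposition \ref{counter} gives $(iv)$.
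\end{proof}

\end{document}
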